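\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\C}{\mathcal C}
\newcommand{\ES}{\mathcal S}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title{Moser's theorem for PL symplectic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Piecewise linear (PL) symplectic topology was proposed by Eliashberg and set up by Bertelson and Distexhe in \cite{BD}. A \emph{piecewise constant (PC) $2$-form} on a polyhedron assigns a constant $2$-form to each simplex of some triangulation, compatibly with restriction to faces. On a PL $2n$-manifold, it is a \emph{PL symplectic form} if its $n$-th power defines an orientation. It \emph{satisfies Darboux} if it is locally PL equivalent to the standard form $\om_o$ of $\R^{2n}$. A \emph{triangulation} of a smooth form $\om$ on $M$ is a Whitehead triangulation $h:|K|\to M$ for which $h^*\om$ is piecewise constant.

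\smallskip

The main theorem of \cite{BD} says that smooth volume forms can be triangulated, uniquely up to PL equivalence. Uniqueness comes from a PL version of Moser's stability theorem \cite{Moser} for volume forms (\cite[Theorem 3.1]{BD}, see also \cite{Kup}). For a smooth symplectic form $\om$, the same paper constructs PL symplectic forms $\C_{\ES_\ell(K)}(\om)$ that converge to it, and leaves open whether they satisfy Darboux. It also explains why Moser's argument breaks down: the vector field to be integrated has several values along the skeleton. Here we find a necessary and sufficient condition for the relative Moser theorem to hold at a PC $2$-form, and we apply it to the approximation and uniqueness problems.

\smallskip

Earlier work is mostly about maps and submanifolds. Gratza \cite{Gratza} approximates Hamiltonian diffeomorphisms of $\R^{2n}$ by PL symplectic maps. Jauberteau, Rollin and Tapie \cite{JRT,Rol1} approximate isotropic tori by polyhedral ones. Distexhe \cite{Dis} shows that the form induced by a triangulation of a symplectic form satisfies Darboux. The PL Darboux problem is recorded as open in \cite{JR,Rol2}, and \cite{JR} names the failure of Moser's trick as the source of the difficulty.

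\smallskip

A PC $2$-form $\eta$ on a polyhedron $P$ determines a partition of $P$ into PL manifolds, its \emph{strata}. A point lies in the stratum of dimension $j$ when $j$ is the largest number of independent translations that preserve $\eta$ in some PL chart around it (Definition~\ref{strata}). We call $\eta$ \emph{regular} if it is non-degenerate along each of its strata. Forms that satisfy Darboux are regular, and so is the form induced by $\om_o$ on $\R^2\times(\R^4/\pm1)$.

Write $\eta'\sim\eta$ rel $Z$ if $\psi^*\eta'=\eta$ for a PL homeomorphism $\psi$ of $P$ that is the identity on $Z$. We call $\eta$ \emph{stable} if $\eta+c\,d\beta\sim\eta$ rel $Z$ for all small enough $c$, whenever $Z$ is a subpolyhedron and $\beta$ is a compactly supported Whitney $1$-form that vanishes on $Z$ and has PC differential. The first part of the paper proves the following.

\begin{thm}\label{main}
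Let $K$ be a simplicial complex in which every edge lies in a triangle.
\begin{enumerate}
\item A PC $2$-form on $|K|$ is stable if and only if it is regular.
\item Let $Z$ be a subcomplex, possibly empty, containing all but finitely many simplices. Let $(\eta_t)_{t\in[0,1]}$ be a continuous path of PC $2$-forms, constant on the simplices of $K$, that agree on $Z$ and are regular off $Z$. If $[\eta_t-\eta_0]=0$ in $H^2(K,Z;\R)$ for all $t$, then $\eta_1\sim\eta_0$ rel $Z$.
\end{enumerate}
\end{thm}

In particular, Moser's theorem holds on closed PL manifolds for paths of forms that satisfy Darboux. It fails for general paths of PL symplectic forms, already in dimension four (Corollary~\ref{counter}).

\smallskip

The proof makes no use of Moser's vector field. We follow instead the Hamiltonian trajectories of a generic linear function, as in the flow-box proof of Darboux's theorem \cite[\S43]{Arnold}. These are broken lines transverse to the skeleton, and they yield a PL map that undoes a small perturbation of $\om_o$. That map fails to be the identity downstream of the perturbation. We correct this by an explicit formula on generating functions. An induction over the strata does the rest.

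\smallskip

Nothing is assumed along $Z$ in Theorem~\ref{main}. One may therefore put into $Z$ the points where Darboux is not yet known. This leads to a criterion in the spirit of Clarke's inverse function theorem \cite{Clarke}, in which the number and the shapes of the simplices play no role.

\begin{thm}\label{darboux}
Let $\eta$ be a PC $2$-form defined near $x\in\R^{2n}$. If the convex hull of its values on the $2n$-simplices containing $x$ has no degenerate element, then $\eta$ satisfies Darboux at $x$.
\end{thm}

In the second part of the paper we return to smooth forms. Let $h:|K|\to M$ be a Whitehead triangulation of a symplectic manifold $(M^{2n},\om)$. Call a PC $2$-form $\eta$, defined on any subdivision of $K$, \emph{admissible} if it is cohomologous to $h^*\om$ and if, for every $x$, the set
\begin{equation}\label{hull}
\conv\Bigl(\{\om_{h(x)}\}\cup\{(d_xh|_\sigma)_*\eta_\sigma \ :\ x\in\sigma,\ \dim\sigma=2n\}\Bigr)
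\end{equation}
has no degenerate element. The last condition holds when $\om$ and $\eta$ tame a common almost complex structure. It holds in particular when $\|\eta-h^*\om\|<1$, in the operator norm of a metric compatible with $\om$.

\begin{thm}\label{approx}
Let $(M,\om)$ be a closed symplectic manifold. Every admissible form $\eta$ satisfies Darboux, and the PL equivalence class of $(|K|,\eta)$ does not depend on $K$, $h$ or $\eta$.
\end{thm}

This applies to the forms $\C_{\ES_\ell(K)}(\om)$ for all large $\ell$, and the radius $1$ is optimal (Remark~\ref{sharp}). The uniqueness of triangulations extends to symplectic forms as well, with no compactness assumption.

\begin{thm}\label{unique}
Let $g:|K|\to M$ and $h:|L|\to M$ be triangulations of a symplectic form $\om$ on a manifold without boundary. There are PL homeomorphisms $\psi:|K|\to|L|$ with $(h\circ\psi)^*\om=g^*\om$ and with $h\circ\psi$ arbitrarily close to $g$ in the fine $C^0$ topology.
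\end{thm}

One cannot ask for $h\circ\psi=g$, since $h$ may be composed with any smooth symplectomorphism. For the same reason, the equality in \cite[Theorem 0.1]{BD} should be read as an equality of pulled-back forms, which is what is proved there.

We do not address the existence of triangulations. Theorem~\ref{approx} does show that if a closed $(M,\om)$ has one, then every admissible $\eta$ is the pull-back of $\om$ by a Whitehead triangulation defined on a subdivision of $K$.

\medskip

Section~\ref{prelims} fixes the notation and defines the strata. Section~\ref{small} treats small perturbations of $\om_o$. Theorems~\ref{main} and~\ref{darboux} are proved in Section~\ref{moser}, and Theorems~\ref{approx} and~\ref{unique} in Section~\ref{smooth}. Section~\ref{four} turns regularity into an explicit test in dimension four.

\section{Definitions and Notations}\label{prelims}

\subsection{PL topology}

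Simplicial complexes are finite dimensional, locally finite, and lie in a Euclidean space. The \emph{open star} of a simplex $\sigma$ is the union of the interiors of the simplices that contain $\sigma$. Its closure is the \emph{closed star}. An open set is \emph{polyhedral} if its complement is a subpolyhedron. A \emph{cone} is the union of a finite fan of convex polyhedral cones with apex $0$. Crystalline subdivisions \cite[\S5.2]{BD} are denoted by $\ES_\ell(K)$.

A \emph{Whitehead triangulation} is a homeomorphism $h:|K|\to M$ that embeds each simplex smoothly. We use two classical facts, see \cite{Whd} and \cite[\S\S8 and 10]{Munkres}.
\begin{enumerate}
\item[(W1)] For $x\in|K|$, the differentials $d_xh|_\sigma$, $\sigma\ni x$, form a PL homeomorphism from a neighborhood of $x$ onto a neighborhood of $0$ in $T_{h(x)}M$.
\item[(W2)] Two Whitehead triangulations $g$, $h$ of $M$ can be approximated arbitrarily well, in the fine simplexwise $C^1$ sense, by Whitehead triangulations $\hat g$, $\hat h$, defined on subdivisions, such that $\hat h^{-1}\circ\hat g$ is PL.
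\end{enumerate}

\subsection{PL symplectic topology}

A \emph{Whitney form} is a family of smooth forms on the simplices of a triangulation, compatible with restriction to faces. It \emph{vanishes on} a subpolyhedron $Z$, or \emph{off} the complement of $Z$, if its pull-back to $Z$ is zero. We write $|\alpha|(x)$ for its largest operator norm at $x$ over the simplices containing $x$, and $\|\alpha\|=\sup|\alpha|$. A triangulation \emph{carries} a PC form if the form is constant on its simplices.

Integration identifies the PC $2$-forms carried by $K$ with the simplicial $2$-cocycles. For a closed Whitney $2$-form $\alpha$, let $\C_K(\alpha)$ be the PC form that has the same cocycle. Then
\begin{equation}\label{conv}
\C_{\ES_\ell(K)}(\alpha)\longrightarrow\alpha\quad\text{uniformly on compact sets as }\ell\to\infty .
\end{equation}
Indeed, the operator fixes constant forms, and on a finite complex only finitely many shapes of simplices occur (see \cite[\S6]{BD}).

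To an oriented edge $e=\langle a,b\rangle$ is attached Whitney's elementary form $\phi_e=\lambda_a\,d\lambda_b-\lambda_b\,d\lambda_a$, where the $\lambda$'s are the barycentric coordinates \cite{Whn}. It vanishes off the open star of $e$. A \emph{PL $1$-form} is a combination $\sum b_e\phi_e$ for some triangulation. Equivalently, it is a Whitney form which on each simplex is $a+\iota(x)B$, with $a$ and $B$ constant. This class is thus preserved by subdivisions and by PL maps.

For a Whitney $1$-form $\gamma$, put $I_K\gamma=\sum_e(\int_e\gamma)\phi_e$. By Stokes' theorem, $dI_K\gamma=\C_K(d\gamma)$. A PC $2$-form carried by $K$ represents $0$ in $H^2(K,Z;\R)$ exactly when it is a combination of the $d\phi_e$ with $e\notin Z$.

A form on a cone is \emph{conical} if it is constant on the members of some fan subdividing that cone. The homothety of ratio $r$ multiplies a conical $2$-form by $r^2$. Every germ of PC form at the apex extends to a unique conical form.

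\begin{df}\label{strata}
Let $\eta$ be a PC $2$-form on $P$. A \emph{$j$-chart} at $x$ is a PL homeomorphism from a neighborhood of $x$ onto a neighborhood of $0$ in $\R^j\times N$, where $N$ is a cone, that sends $x$ to $0$ and makes $\eta$ constant on $\R^j\times c$ for each member $c$ of the fan of $N$. Let $\dim_\eta x$ be the largest $j$ for which there is a $j$-chart at $x$. The level sets of $\dim_\eta$ are the \emph{strata} of $\eta$.
\end{df}

This adapts the intrinsic dimension of a point in a polyhedron \cite{Arm}. Take a $j$-chart with $j=\dim_\eta x$, and put $X=\R^j\times\{0\}$. All points of $X$ have isomorphic germs, while every other point is interior to a cell of dimension greater than $j$. So the stratum of $x$ coincides with $X$ near $x$.

We say that $\eta$ is \emph{regular} at $x$ if the constant form $\eta|_X$ is non-degenerate, which is no condition when $j=0$. (Compare the stratified symplectic spaces of \cite{SL}.) It is \emph{$i$-regular} at $x$ if moreover $\dim_\eta x\geq i$. These notions depend only on the PL isomorphism class of the germ. They are therefore constant along the open simplices of any triangulation that carries $\eta$. On a $2n$-manifold, being $2n$-regular means satisfying Darboux.

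\begin{df}
A \emph{model of type $j$} is a cone $X\times N$, with $X=\R^j$ and $j$ even, equipped with a form $\eta=\om_o\oplus\nu$ such that $\nu$ is conical on $N$, the form $\eta$ is regular everywhere, and $\dim_\eta=j$ along $X=X\times\{0\}$.
\end{df}

\begin{lemma}\label{split}
Let $K$ carry $\eta$, let $x$ be interior to $\sigma\in K$, and suppose that $\eta$ is regular near $x$. Then the closed star of $\sigma$ has a form-preserving PL embedding into a model of type $\dim_\eta x$. It sends $x$ to $0$ and the open star onto a bounded open polyhedral set, star-shaped about $0$.
\end{lemma}

\begin{proof}
Take a chart with values in $X\times N$ that realizes $\dim_\eta x$, and extend $\eta$ conically. By homogeneity, the extension is regular everywhere. For $z\in N$, define $a(z)\in X$ by $\eta|_X(y,a(z))=\eta(y,z)$ for all $y\in X$. The map $a$ is continuous, and linear on each member of the fan. In the coordinates $(y+a(z),z)$, the form is the direct sum of $\eta|_X$ and $\nu=\eta|_N-a^*(\eta|_X)$. A linear change of coordinates makes $\eta|_X$ standard.

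The chart commutes with homotheties near $x$. Precompose it with the homothety of the closed star of center $x$ and small ratio $r$, and postcompose it with the homothety of ratio $1/r$.
\end{proof}

\section{Small perturbations of the standard form}\label{small}

Throughout this section, $V=\R^{2k}$ with $k\geq1$. The goal is the following statement. Note that $\beta$ need not vanish \emph{near} the boundary of $\Om$.

\begin{prop}\label{perturb}
Let $\Om\subset V$ be a bounded open polyhedral set, and let $F$ be a finite dimensional space of PL $1$-forms that vanish off $\Om$. For all small $\beta\in F$, there is a PL homeomorphism $\psi$ of $V$, equal to the identity off $\Om$, such that
$$\psi^*(\om_o+d\beta)=\om_o\qquad\text{and}\qquad\Lip(\psi-\Id)=O(\|\beta\|).$$
\end{prop}

The map $\psi$ will be a composition, and each factor creates new faces for the next one. To keep track of them, say that a PL map, a PC form or a piecewise quadratic function has \emph{complexity} at most $m$ if it is affine, constant or quadratic on each chamber of an arrangement of $m$ affine hyperplanes. The complexity of a sum, a composition, an inverse or a pull-back is bounded in terms of $k$ and the complexities of its ingredients.

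\subsection{Broken trajectories}

\begin{lemma}\label{flow}
Consider $m$ hyperplanes and a unit vector $\xi$ that makes an angle at least $a>0$ with each of them. Let $A$ be a convex polytope whose facets lie in these hyperplanes. Let $\delta$ be a PC $2$-form that is constant on the chambers and zero outside $A$. If $\|\delta\|$ is small enough in terms of $m$ and $a$, there are PL homeomorphisms $\Phi$ and $H$ of $V$ such that
\begin{itemize}
\item $\Phi^*(\om_o+\delta)=\om_o$ and $H^*\om_o=\om_o$,
\item $H$ commutes with the translations along $\xi$, preserves the function $f=\om_o(\xi,\cdot)$, and is the identity off $\Int A+\R\xi$,
\item $\Phi(y)=y$ if the ray $y-\R_+\xi$ misses $\Int A$,
\item $\Phi^{-1}(y)=H^{-1}(y)$ if the ray $y+\R_+\xi$ misses $\Int A$.
\end{itemize}
Moreover, $\Phi-\Id$ and $H-\Id$ are $C\|\delta\|$-Lipschitz and have complexity at most $C$, where $C$ depends only on $k$, $m$ and $a$.
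\end{lemma}

\begin{proof}
Write the hyperplanes as $\{l_i=0\}$, with $dl_i(\xi)>0$. On each chamber, define a constant vector $Y$ by $\iota(Y)(\om_o+\delta)=df$. Then $Y=\xi+O(\|\delta\|)$ and $df(Y)=0$, and $Y=\xi$ outside $A$. For small $\delta$, all the numbers $dl_i(Y)/dl_i(\xi)$ exceed $1/2$.

From any point $x$ there starts exactly one forward trajectory. It enters the chamber on which $l_i>0$ precisely when $l_i(x)\geq0$. The same holds backwards. All the $l_i$ increase along a trajectory at a definite rate, so it crosses each hyperplane once. We obtain a flow $(\varphi_s)$, and we set
$$\Phi(x)=\varphi_s(x-s\xi),\qquad\Phi_+(x)=\varphi_{-s}(x+s\xi)\qquad(s\gg0).$$
Both maps preserve $f$ and conjugate the translations along $\xi$ to the flow. The first fixes $y$ if $y-\R_+\xi$ misses $\Int A$, and the second fixes $y$ if $y+\R_+\xi$ does.

Let us compute $\Phi$. Order the hyperplanes in any way. Let $Y_i$ be the velocity in the chamber where exactly $l_1,\dots,l_i$ are positive, and put $Y_i=\xi$ if there is no such chamber. The affine map
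$$R_i(y)=y+\frac{l_i(y)}{dl_i(Y_{i-1})}\,(Y_i-Y_{i-1})$$
fixes $\{l_i=0\}$ pointwise, and its linear part sends $Y_{i-1}$ to $Y_i$. Put $x_0=x$, $x_i=R_i(x_{i-1})$ and $s_i=-l_i(x_{i-1})/dl_i(Y_{i-1})$. These are affine functions of $x$. The trajectory that starts as $x+s\xi$ meets the hyperplanes in the chosen order, with ties allowed, if and only if $s_1\leq\dots\leq s_m$. It is then given by $x_i+sY_i$ for $s_i\leq s\leq s_{i+1}$. Hence $\Phi=R_i\circ\dots\circ R_1$ on the closed convex polyhedron
$$\{s_1\leq\dots\leq s_i\leq0\leq s_{i+1}\leq\dots\leq s_m\}.$$
As the order and the index $i$ vary, at most $(m+1)!$ such polyhedra occur, and they cover $V$. So $\Phi$ is PL, its complexity is bounded, and $\Lip(\Phi-\Id)=O(\|\delta\|)$. In particular, it is a homeomorphism.

For generic $x$, the trajectory crosses one hyperplane at a time. Let $\eta_0=\om_o,\eta_1,\dots$ be the successive values of $\om_o+\delta$ along it. The forms $\eta_{i-1}$ and $\eta_i$ have the same restriction to $\{l_i=0\}$, and $\iota(Y_{i-1})\eta_{i-1}=\iota(Y_i)\eta_i$. Therefore $R_i^*\eta_i=\eta_{i-1}$, which gives $\Phi^*(\om_o+\delta)=\om_o$.

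All this applies to $\Phi_+$, with $-\xi$ in place of $\xi$. It remains to set $H=\Phi_+^{-1}\circ\Phi$.
\end{proof}

\subsection{Interpolation}

We now interpolate between the identity and $H$, using Poincar\'e's generating function (see \cite{Wei}). The formula
$$T=(\Id+u/2)\circ(\Id-u/2)^{-1}$$
matches PL maps $u:V\to V$ having small Lipschitz constant with PL homeomorphisms $T$ for which $\Lip(T-\Id)$ is small. The two constants are comparable. Explicitly, $T(x)=y$ if and only if $y-x=u(\frac{x+y}2)$, so the fixed points of $T$ are the zeros of $u$.

The map $T$ preserves $\om_o$ if and only if $\om_o(du(v),w)+\om_o(v,du(w))=0$ for all $v,w$, that is, if and only if the $1$-form $\om_o(u,\cdot)$ is closed. In that case $\om_o(u,\cdot)=dS$ for a $C^1$ piecewise quadratic function $S$, which is said to \emph{generate} $T$.

A \emph{spindle} with \emph{tip} $p$ is a polytope $A=\conv(D\cup\{p,q\})$, where $D$ is a convex polytope spanning a hyperplane $E$, the point $p$ is not in $E$, and the segment $[p,q]$ meets $E$ in the interior of $D$. We allow $q\in E$, so that pyramids are spindles.

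\begin{lemma}\label{spindle}
Fix a spindle $A$, a convex neighborhood $O$ of its tip, and an integer $m$. Let $\delta$ be a PC $2$-form of complexity at most $m$ that is zero outside $A$. If $k=1$, assume also that $\int\delta=0$. If $\|\delta\|$ is small enough, there is a PL homeomorphism $\psi$, equal to the identity off $\Int\conv(A\cup O)$, such that $\psi^*(\om_o+\delta)=\om_o$. Its complexity is bounded and $\Lip(\psi-\Id)=O(\|\delta\|)$. All bounds depend only on $A$, $O$ and $m$.
\end{lemma}

\begin{proof}
Fix a small compact neighborhood of the direction of $p-q$ in the unit sphere, such that projection to $E$ along any of its members sends $p$ and $q$ into the interior of $D$. Add the hyperplanes of the facets of $A$ to those of $\delta$. For reasons of measure, the neighborhood contains a vector $\xi$ whose angles with all these hyperplanes are bounded below in terms of $A$ and $m$. Let $\Phi$ and $H$ be given by Lemma~\ref{flow}.

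Put the origin at the projection of $p$. Use coordinates $(z,t)\in E\times\R$ in which $\partial_t$ is a positive multiple of $\xi$ and $p=(0,1)$. Let $|z|_D$ be the gauge of $D$, so that $D=\{|z|_D\leq1\}$. Then $A$ projects onto $D$, and
$$A\cap\{t\geq0\}=\{0\leq t\leq1-|z|_D\}.$$

Let $S$ generate $H$. As $H$ preserves $f$, we have $dS(\xi)=0$, so $S$ depends on $z$ only. Also $dS=0$ outside $D$. We claim that $S$ may be taken to vanish there. If $k\geq2$, this holds because $E\setminus D$ is connected. If $k=1$, then $H(z,t)=(z,t+b(z))$ and $S'$ is proportional to $b$. The map $\Phi$ fixes three sides of a large coordinate rectangle and moves the fourth by $b$. Since $\int\delta=0$, comparing areas gives $\int b=0$, and the claim follows.

Define
$$\widetilde S(z,r)=\begin{cases}r^2S(z/r)&\text{if }r>0,\\0&\text{if }r\leq0.\end{cases}$$
This function is piecewise quadratic and supported in $\{|z|_D\leq r\}$. It is $C^1$ away from the origin and homogeneous of degree two, hence $C^1$ everywhere. Its second derivatives are $O(\|\delta\|)$, because this is true of $S$ and of its first and second derivatives. Following the reflection principle of Hestenes \cite{Hes}, put
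$$G(z,t)=\begin{cases}0&\text{if }t\leq0,\\ S(z)-2\widetilde S(z,1-t)+\widetilde S(z,1-2t)&\text{if }t\geq0.\end{cases}$$
The second expression and its $t$-derivative vanish at $t=0$. So $G$ is $C^1$ and piecewise quadratic, with bounded complexity and second derivatives $O(\|\delta\|)$. Moreover,
\begin{equation}\label{G}
dG=0\ \text{ if }t\leq0\text{ or }|z|_D\geq1,\qquad dG=dS\ \text{ if }t\geq\max(0,1-|z|_D).
\end{equation}
Let $T$ be generated by $G$, and set $\psi=\Phi\circ T^{-1}$. Then $\psi^*(\om_o+\delta)=\om_o$, and the required bounds hold.

It remains to locate the support. Fix $\kappa>0$, independent of $\xi$, such that $(0,1+\kappa)\in O$. A point $y=(z,t)$ outside $\Int\conv(A\cup O)$ falls under one of three cases.
\begin{itemize}
\item $|z|_D\geq1$. Then $\Phi$ and $T$ both fix $y$.
\item $|z|_D<1$ and $t\leq0$. Since $y\notin\Int A$, the ray $y-\R_+\xi$ misses $\Int A$. Again $\Phi$ and $T$ fix $y$.
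\item $|z|_D<1$ and $t\geq(1+\kappa)(1-|z|_D)$. Then $x=\Phi^{-1}(y)$ equals $H^{-1}(y)$. As $H$ is the identity over $\partial D$, we have $|x-y|\leq C\|\delta\|(1-|z|_D)$. For small $\delta$, the midpoint of $x$ and $y$ thus lies in the second region of \eqref{G}. Hence $T(x)=y$.
\end{itemize}
In each case $\psi(y)=y$.
\end{proof}

\subsection{Arbitrary supports}

\begin{proof}[Proof of Proposition~\ref{perturb}]
We first find finitely many spindles $A_i$, with convex neighborhoods $O_i$ of their tips, such that
$$\Om=\bigcup\Int A_i=\bigcup\Int\conv(A_i\cup O_i).$$
Triangulate $V$ with $V\setminus\Om$ as a subcomplex, and star each top-dimensional simplex at its barycenter. Let $\sigma$ be a simplex of the new triangulation whose interior lies in $\Om$. If $\dim\sigma=2k$, then $\sigma$ is a pyramid whose tip is the barycenter of an old simplex, and we choose $O_i$ inside that old simplex. Otherwise, choose a hyperplane $E\supset\sigma$ and a cube $Q$, centered at the barycenter of $\sigma$ and contained in its open star. Take $D=\conv(\sigma\cup(E\cap Q))$, two opposite points $p,q\in\Int Q\setminus E$, and $O_i=Q$. The interior of this spindle contains that of $\sigma$, and $\Int\conv(\sigma\cup Q)$ lies in the open star of $\sigma$.

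Let $\rho$ and $\rho_i$ be the distances to $V\setminus\Om$ and to $V\setminus A_i$, for the maximum norm. They are PL functions, and $\rho$ and $\max_i\rho_i$ have the same zeros. Comparing them at the vertices of a common triangulation, we get $\rho\leq C\max_i\rho_i$. So the open polyhedral sets $\Om_i=\{2C\rho_i>\rho\}$ cover $\Om$. If a homeomorphism $\Psi$ is the identity off $\Om$ and $\Lip(\Psi-\Id)$ is small, then $\Psi^{-1}$ moves each $x$ by at most $\rho(x)/2C$. Therefore
\begin{equation}\label{room}
\Psi^{-1}(\Om_i)\subset\Int A_i .
\end{equation}

Take a triangulation in which the sets $V\setminus\Om_i$ are subcomplexes and the elements of $F$ are combinations of elementary forms. Assign each edge that meets $\Om$ to some $\Om_i$ containing its interior. This gives a decomposition $\beta=\sum\beta_i$, linear in $\beta$, where $\beta_i$ vanishes off $\Om_i$.

Start with $\Psi_0=\Id$. Suppose that $\Psi_{i-1}$ is the identity off $\Om$, has bounded complexity, satisfies $\Lip(\Psi_{i-1}-\Id)=O(\|\beta\|)$, and pulls $\om_o+d\beta_1+\dots+d\beta_{i-1}$ back to $\om_o$. The form $\delta=\Psi_{i-1}^*d\beta_i$ has bounded complexity and norm $O(\|\beta\|)$. It has a compactly supported primitive, and it is zero outside $A_i$ by \eqref{room}. Lemma~\ref{spindle} gives a map $\psi_i$, and $\Psi_i=\Psi_{i-1}\circ\psi_i$ has the properties needed to continue. The last $\Psi_i$ is the desired map.
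\end{proof}

\section{Stability of regular forms}\label{moser}

\subsection{Discussion of the statement}

Theorem~\ref{main} rests on two local assertions, which have to be proved together. The first concerns perturbations on a fixed triangulation. The second is uniform over all triangulations.

\begin{prop}\label{local}
Let $(X\times N,\eta)$ be a model.
\begin{enumerate}
\item[(a)] Let $\Om$ be a bounded open polyhedral set, star-shaped about $0$, and let $F$ be a finite dimensional space of PL $1$-forms that vanish off $\Om$. For all small $\beta\in F$, we have $\eta+d\beta\sim\eta$ rel the complement of $\Om$.
\item[(b)] There is an $\eps>0$ with the following property. If $\eta'$ is a PC $2$-form on an open subset and $\|\eta'-\eta\|<\eps$, then $\eta'$ and $\eta$ have PL isomorphic germs at every point of that subset.
\end{enumerate}
\end{prop}

We fix a bound on the dimension of all polyhedra and argue by descending induction on the type. Beyond that bound there is nothing to prove. The next three lemmas extract what we need from the induction hypothesis.

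\begin{lemma}\label{path}
Assume (a) for the types $\geq j$. Let $K$ carry $\eta$, let $Z$ be a subcomplex, and let $\mathcal E$ be a finite set of edges not in $Z$. For $b\in\R^{\mathcal E}$, put $\eta_b=\eta+\sum b_e\,d\phi_e$. Then the set $\mathcal O$ of those $b$ for which $\eta_b$ is $j$-regular off $Z$ is open. If $b$ and $b'$ lie in the same component of $\mathcal O$, then $\eta_b\sim\eta_{b'}$ rel $Z$.
\end{lemma}

\begin{proof}
Let $b\in\mathcal O$. Let $\sigma\notin Z$ be a simplex, $x$ an interior point and $\Om$ its open star, which misses $Z$. Subdivide $K$ so that the simplices containing $x$ lie in $\Om$. Expand $\sum(b'_e-b_e)\phi_e$ in the elementary forms of the subdivision, and delete the terms whose edges miss $\Om$. The result $\beta$ is linear in $b'-b$ and vanishes off $\Om$, and $\eta_b+d\beta=\eta_{b'}$ near $x$.

By Lemma~\ref{split} and (a), $\eta_b+d\beta\sim\eta_b$ rel the complement of $\Om$ when $b'$ is close to $b$. So $\eta_{b'}$ is $j$-regular at $x$, hence along the interior of $\sigma$. Only finitely many stars are affected by $b$, so $\mathcal O$ is open.

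Now apply Lemma~\ref{split} and (a) to the star of an edge $e\in\mathcal E$. We get $\eta_b+c\,d\phi_e\sim\eta_b$ rel $Z$ for small $c$. The class of $\eta_b$ is thus constant along every segment in $\mathcal O$ parallel to a coordinate axis. Two points of a connected open set can be joined by finitely many such segments.
\end{proof}

\begin{lemma}\label{apex}
Assume (a) for the types $\geq j$. Let $\eta_0$ and $\eta_1$ be conical $2$-forms on a cone $\Gamma$ that agree on a linear subspace $W\subset\Gamma$. If the forms $\eta_t=(1-t)\eta_0+t\eta_1$, $t\in[0,1]$, are all $j$-regular off $W$, then $\eta_0$ and $\eta_1$ have isomorphic germs at $0$.
\end{lemma}

\begin{proof}
Triangulate $\Gamma$ so that both forms are carried and $W$ is a subcomplex. Since $H^2(\Gamma,W;\R)=0$, we have $\eta_1-\eta_0=d\beta$ near $0$, where $\beta$ is a finite combination of the $\phi_e$ with $e\not\subset W$. Fix $t$. By Lemma~\ref{path}, $\eta_t+c\,d\beta\sim\eta_t$ rel $W$ for small $c$. The equivalence fixes $0$, and the first form equals $\eta_{t+c}$ near $0$. So the isomorphism class of the germ is locally constant in $t$.
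\end{proof}

\begin{lemma}\label{off}
Assume (b) for the types $>j$. Let $X=\R^j$, and let $\eta$ be a PC $2$-form on a cone $X\times N$, constant on the cells $X\times c$ and regular off $X$. Then there is an $\eps>0$ for which the conclusion of (b) holds at all points off $X$.
\end{lemma}

\begin{proof}
Each point off $X$ has a neighborhood that embeds in a model of type $>j$. On that neighborhood, (b) provides an $\eps$. Finitely many such neighborhoods cover the unit sphere of $\{0\}\times N$. Any other point off $X$ is brought to that sphere by a translation along $X$ and a homothety. After the forms are divided by the square of the ratio, these maps preserve both $\eta$ and $\|\eta'-\eta\|$.
\end{proof}

\subsection{Induction step}

Let $(X\times N,\eta=\om_o\oplus\nu)$ be a model of type $j$, and assume Proposition~\ref{local} for the types $>j$. Fix $\eps\in(0,1)$ as in Lemma~\ref{off}.

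\begin{proof}[Proof of (a)]
The idea is to remove the perturbation along $X$ first. What is left is a perturbation relative to $X$, to which the induction hypothesis applies.

Suppose that $j\geq2$. Proposition~\ref{perturb} gives a PL homeomorphism $\Id+u_X$ of $X$ that pulls $\om_o+d\beta|_X$ back to $\om_o$. Here $u_X$ vanishes on $X\setminus\Om$ and $\Lip(u_X)=O(\|\beta\|)$. Fix a PL function $\rho\geq0$ on $X\times N$ that is positive exactly on $\Om$. On $X$, it is comparable to the distance to $X\setminus\Om$. So $|u_X(y)|\leq\kappa\rho(y,0)$ for some $\kappa=O(\|\beta\|)$.

Let $u(y,z)$ be obtained by truncating each coordinate of $u_X(y)$ to the interval $[-\kappa\rho(y,z),\kappa\rho(y,z)]$. Then $u$ is PL, extends $u_X$ and vanishes off $\Om$, and $\Lip(u)=O(\|\beta\|)$. Hence
$$\chi(y,z)=(y+u(y,z),z)$$
is a PL homeomorphism. It does not move $z$, so it preserves $\nu$. It follows that $\eta'=\chi^*(\eta+d\beta)$ satisfies $\|\eta'-\eta\|=O(\|\beta\|)$.

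Let $Z$ be the union of $X$ and the complement of $\Om$. We check that $\eta'-\eta$ has a PL primitive that vanishes on $Z$. If $\lambda$ is a PL primitive of $\eta$, then $\gamma=\chi^*(\lambda+\beta)-\lambda$ is a primitive of $\eta'-\eta$ that vanishes off $\Om$. Its pull-back to $X$ is closed, hence equal to $df$ for a PL function $f$. The set $X\setminus\Om$ is connected, because $\Om$ is bounded and star-shaped and $j\geq2$. So we may take $f=0$ on it. Extend $f$ to a PL function that vanishes off $\Om$. Then $\gamma-df$ is the required primitive.

If $j=0$, the same conclusions hold with $\chi=\Id$ and the primitive $\beta$.

Now let $\beta$ be so small that $\|\eta'-\eta\|<\eps$. By Lemma~\ref{off}, every form on the segment from $\eta$ to $\eta'$ is $(j+1)$-regular off $Z$. Apply Lemma~\ref{path}, with $j+1$ in place of $j$, on a triangulation adapted to $\eta$, to $Z$ and to the primitive. It gives $\eta'\sim\eta$ rel $Z$. Composing with $\chi$ proves (a).
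\end{proof}

\begin{proof}[Proof of (b)]
Only the points of $X$ remain, and by translation it is enough to treat the origin. We may then assume that $\eta'$ is conical, with a fan that refines that of $\eta$. Let $W\subset X$ be a linear subspace contained in all members of this fan, for instance $W=0$. We show by descending induction on $\dim W$ that $\eta'$ and $\eta$ have isomorphic germs at $0$.

Let $\delta$ be the value of $\eta'-\eta$ on one $j$-dimensional member of the fan lying in $X$, and put $\eta_0=(\om_o+\delta)\oplus\nu$. Since $\|\delta\|<\eps<1$, this form is linearly isomorphic to $\eta$. It agrees with $\eta'$ on $W$. Every form $\eta_t$ on the segment from $\eta_0$ to $\eta'$ satisfies $\|\eta_t-\eta\|<\eps$, so it is $j$-regular off $X$.

At a point $x\in X\setminus W$, the germ of $\eta_t$ is the translate of a conical form that satisfies the same bound, and all members of its fan contain $W+\R x$. By induction, $\eta_t$ is $j$-regular at $x$. (When $W=X$ there is no such point, and this starts the induction.) Since (a) is now known for type $j$, Lemma~\ref{apex} applies and finishes the proof.
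\end{proof}

Proposition~\ref{local} is proved, so the three lemmas hold unconditionally. Lemma~\ref{path} with $j=0$ gives the second part of Theorem~\ref{main}, since the path lifts continuously to $\R^{\mathcal E}$. It also shows that regular forms are stable, once $\beta$ is replaced by $I_K\beta$ for a triangulation $K$ adapted to $\eta$, $\beta$ and $Z$.

\begin{proof}[Proof of Theorem~\ref{darboux}]
Fix a convex set of non-degenerate constant forms. Consider the conical forms $\eta'$ on $\R^{2n}$ with values in that set, together with a subspace $W$ contained in all members of their fan. We use descending induction on $\dim W$. Let $\eta_0$ be one of the values of $\eta'$, viewed as a constant form. It agrees with $\eta'$ on $W$. As above, the induction hypothesis shows that all forms on the segment from $\eta_0$ to $\eta'$ satisfy Darboux off $W$. By Lemma~\ref{apex}, the germ of $\eta'$ at $0$ is isomorphic to that of $\eta_0$.
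\end{proof}

\begin{cor}\label{open}
Let $\eta$ be a regular PC $2$-form on $P$. There is a continuous function $\eps>0$ such that every PC $2$-form $\eta'$ with $|\eta'-\eta|<\eps$, on any subdivision, is regular. If moreover $P$ is compact and $\eta'$ is cohomologous to $\eta$, then $\eta'\sim\eta$.
\end{cor}

\begin{proof}
Apply (b) on a locally finite cover. Then apply Theorem~\ref{main} to the segment from $\eta$ to $\eta'$.
\end{proof}

\subsection{Stable forms are regular}

Suppose that $\eta$ is not regular. Among the points where regularity fails, choose $x$ with $j=\dim_\eta x$ maximal. We work in a $j$-chart, with $\eta$ extended conically to $X\times N$. Then $\eta$ is regular off $X$, and $\eta|_X$ has rank $2r<j$.

Choose a linear function $v$ on $X$ such that $dv\wedge\eta^r\neq0$ on $X$, and view it as a function on $X\times N$. Choose a PL function $u\geq0$, positive at $0$, that vanishes off a small open polyhedral set $\Om$. Put $\beta=u\,dv-v\,du$. Assume that, for some small $c\neq0$, a PL homeomorphism $\psi$ is the identity off $\Om$ and satisfies $\psi^*(\eta+c\,d\beta)=\eta$.

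By Lemma~\ref{off}, we have $\dim_{\eta+c\,d\beta}>j$ off $X$. So $\psi$ maps $X$ into $X$. Being the identity outside a compact set, it restricts to an orientation-preserving homeomorphism of $X$. There are two cases.

\smallskip

\emph{The case $j\geq2r+2$.} On $X$, the form $dv\wedge\eta^r$ has a non-trivial kernel. The function $u$ is not constant along that kernel, since its support is compact. So
$$(\eta+c\,d\beta)^{r+1}=2(r+1)c\,du\wedge dv\wedge\eta^r+O(c^2)$$
is non-zero on an open subset of $X$. But its pull-back by $\psi|_X$ is $(\eta|_X)^{r+1}=0$, a contradiction.

\smallskip

\emph{The case $j=2r+1$.} Let $\lambda$ be a PL primitive of $\eta$ on $X\times N$. Then $\psi^*(\lambda+c\beta)=\lambda+df$, with $f$ locally constant off $\Om$. Since every edge lies in a triangle, $X\times N$ is not a line, and it is therefore connected at infinity. So we may take $f$ with compact support. For a large cube $Q\subset X$, a change of variables and Stokes' theorem give
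$$\int_Q(\lambda+c\beta)\wedge(\eta+c\,d\beta)^r-\int_Q\lambda\wedge\eta^r=\int_Qdf\wedge\eta^r=0 .$$
After integration by parts, the left-hand side is
$$(r+1)c\int_X\beta\wedge\eta^r+O(c^2)=2(r+1)c\int_Xu\,dv\wedge\eta^r+O(c^2).$$
This is non-zero for small $c\neq0$, again a contradiction.

\smallskip

So $\eta$ is not stable, and the proof of Theorem~\ref{main} is complete.\hfill$\square$

\section{Uniqueness for approximations and triangulations}\label{smooth}

\begin{proof}[Proof of Theorem~\ref{approx}]
In the chart (W1) at $x$, the values of an admissible form lie in the set \eqref{hull}. So the form satisfies Darboux by Theorem~\ref{darboux}.

Fix $h$ and an admissible $\eta$. The union of the sets \eqref{hull} is a compact set of non-degenerate elements of $\Lambda^2T^*M$. By \eqref{conv}, the whole segment from $\eta$ to $\C_{\ES_\ell(K)}(h^*\om)$ is therefore admissible for large $\ell$. By Theorem~\ref{main}, its ends are PL equivalent. Hence all forms admissible for $h$ are PL equivalent.

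Let $g$ be another Whitehead triangulation. Take $\hat g$ and $\hat h$ from (W2), homotopic to $g$ and $h$, such that $\|\hat g^*\om-g^*\om\|$ and $\|\hat h^*\om-h^*\om\|$ are less than $1/2$ for a compatible metric. Put $\theta=\hat h^{-1}\circ\hat g$. By \eqref{conv}, there are PC forms $\eta$ that are cohomologous and arbitrarily close to $\hat h^*\om$. Then $\theta^*\eta$ is close to $\hat g^*\om$. So we can arrange that $\eta$ is admissible for $h$ and $\theta^*\eta$ is admissible for $g$.
\end{proof}

\begin{rem}\label{sharp}
The inequality $\|\eta-h^*\om\|<1$ cannot be relaxed. On the flat torus $\R^2/\mathbb Z^2$, take the density $0$ on one half and $2$ on the other. This degenerate PC form is cohomologous to the area form and lies at distance exactly $1$ from it. Products with flat tori give examples in all dimensions.
\end{rem}

For Theorem~\ref{unique} we need to control how far points move.

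\begin{prop}\label{control}
Let $\eta$ be a regular PC $2$-form on $P$, and let $\eps>0$ be a continuous function. There is a continuous function $\delta>0$ with the following property. If $\gamma$ is a Whitney $1$-form such that $d\gamma$ is PC and $|\gamma|+|d\gamma|<\delta$, then $\psi^*(\eta+d\gamma)=\eta$ for a PL homeomorphism $\psi$ that moves each $x$ by less than $\eps(x)$.
\end{prop}

\begin{proof}
Let $m=\dim P$, and take the barycentric subdivision of a fine triangulation. For $0\leq i\leq m$, let $U_i$ be the union of the open stars of the barycenters of the $i$-simplices. These stars are disjoint. Let $\chi_i$ be the sum of the corresponding barycentric coordinates. Then $\chi_i$ vanishes off $U_i$, and $\sum\chi_i=1$. We take the triangulation so fine that any chain of $m+1$ closed stars starting at $x$ stays within $\eps(x)$ of $x$.

Given $\gamma$, choose a further subdivision $L$ that carries $d\gamma$ and on whose simplices $\gamma$ is smooth. The form $\gamma-I_L\gamma$ is closed and has zero integral on every edge, so it equals $df$ for a Whitney function $f$. Split $I_L\gamma$ into its elementary terms, and $f$ into the functions $\lambda_af$, where $a$ runs over the vertices of $L$. This writes $\gamma$ as a locally finite sum of compactly supported forms $\gamma_s$, with each $d\gamma_s$ carried by $L$. Set
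$$\beta_i=\sum_sI_{\ES_{\ell_s}(L)}(\chi_i\gamma_s).$$
Then $\beta_i$ is a PL $1$-form that vanishes off $U_i$, and $\sum_id\beta_i=d\gamma$. By \eqref{conv}, we can choose the $\ell_s$ so that $|d\beta_i-d(\chi_i\gamma)|<\delta$ everywhere.

The functions $\chi_i$ do not depend on $\gamma$. So, if $\delta$ is small enough, Corollary~\ref{open} shows that all the forms $\eta+d\beta_0+\dots+d\beta_{i-1}+t\,d\beta_i$, $t\in[0,1]$, are regular. Apply Lemma~\ref{path} in each star of $U_i$, relative to its complement. This gives a PL homeomorphism $\psi_i$ that removes the term $d\beta_i$, preserves each of these stars and is the identity off $U_i$. Take $\psi=\psi_m\circ\dots\circ\psi_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
The form $g^*\om$ is constant and non-degenerate in the charts (W1), so it is regular. Take $\hat g$ and $\hat h$ from (W2), and put $\theta=\hat h^{-1}\circ\hat g$. The homotopy formula along short geodesics gives Whitney $1$-forms $\gamma_g$ and $\gamma_h$ such that
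$$\hat g^*\om-g^*\om=d\gamma_g,\qquad\hat h^*\om-h^*\om=d\gamma_h .$$
Since $\theta^*\hat h^*\om=\hat g^*\om$, we get
$$\theta^*h^*\om=g^*\om+d(\gamma_g-\theta^*\gamma_h).$$
As the approximations improve, $\gamma_g$, $\gamma_h$ and their differentials become arbitrarily small in the fine topology, and $\theta$ becomes arbitrarily close to $h^{-1}\circ g$. Meanwhile $d\theta=d\hat h^{-1}\circ d\hat g$ stays bounded by a fixed continuous function. So Proposition~\ref{control} provides an arbitrarily small PL homeomorphism $\psi'$ that pulls $\theta^*h^*\om$ back to $g^*\om$. Take $\psi=\theta\circ\psi'$.
\end{proof}

\section{Consequences in dimension four}\label{four}

The definition of regularity involves all PL charts. In dimension four, it can be read off a single triangulation. Let $K$ carry a PL symplectic form $\eta$ on a $4$-manifold. Near an interior point of an edge $e$, the manifold is $\R\times N_e$, and
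$$\eta=dy\wedge d\mu_e+\nu ,$$
where $y$ is the coordinate along $e$, while the PL function $\mu_e$ and the form $\nu$ live on the cone $N_e$.

\begin{prop}\label{test}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The form $\eta$ is stable.
\item[(ii)] The form $\eta$ satisfies Darboux away from the vertices of $K$.
\item[(iii)] For each edge $e$, the function $\mu_e$ is the first coordinate of a PL homeomorphism $N_e\to\R^3$.
\end{enumerate}
\end{prop}

\begin{proof}
A model of type $2$ would be the product of $\R^2$ with a PL plane carrying a PC area form. That plane satisfies Darboux by Theorem~\ref{darboux}, so there is no such model. The strata of a regular form thus have dimension $0$ or $4$, and (i) implies (ii). Conversely, assume (ii). A vertex either has $\dim_\eta=0$, or has the same germ as some points that are not vertices. So $\eta$ is regular, and (i) follows from Theorem~\ref{main}.

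We now show that $\eta$ satisfies Darboux along the interior of $e$ if and only if (iii) holds for $e$. This suffices, since the Darboux property is open and is constant along open simplices.

If $(\mu_e,z_1,z_2)$ are PL coordinates on $N_e$, then $\eta^2=2a\,dy\wedge d\mu_e\wedge dz_1\wedge dz_2$, where $a$ is the coefficient of $dz_1\wedge dz_2$ in $\nu$. This coefficient has constant sign and is linear in $\nu$. So Theorem~\ref{darboux} applies.

Conversely, near a generic point of $e$, a Darboux chart conjugates the translations along $e$ to the translations along some vector $w$. It induces a PL homeomorphism $N_e\to\R^4/\R w$ which, up to a constant, takes $\mu_e$ to the linear function $\om_o(w,\cdot)$.
\end{proof}

\begin{cor}\label{counter}
There are a closed PL $4$-manifold and a path of cohomologous PL symplectic forms $\eta+c\,d\beta$ on it such that, for small $c\neq0$, the form $\eta+c\,d\beta$ is not PL equivalent to $\eta$.
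\end{cor}

\begin{proof}
Let $\Sigma\to\mathbb T^2$ be a simplicial double cover, branched at two points, and let $(x_1,x_2)$ be the coordinates of the base. On $\Sigma\times\mathbb T^2$, take $\eta=dx_1\wedge dy_1+dx_2\wedge dy_2$. This PL symplectic form satisfies Darboux off the union $Z$ of the two ramification tori, and it vanishes on $Z$. Choose a triangulation that carries $\eta$ and has $Z$ as a subcomplex.

For an edge $e\subset Z$, the function $\mu_e$ is a non-zero linear combination of $x_1$ and $x_2$. Its level set through the apex of $N_e$ consists of four half-planes with a common boundary line. By the preceding proof, $\eta$ does not satisfy Darboux along $e$. By translation invariance, it does so at no point of $Z$.

Take $\beta=\phi_e$. For small $c$, the form $\eta+c\,d\beta$ is PL symplectic, and it satisfies Darboux off $Z$ by Lemma~\ref{path}. A PL homeomorphism pulling it back to $\eta$ would map the closed surface $Z$ into, hence onto, itself. This would force $c\,d\beta$ to vanish on $Z$, that is, $c=0$.
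\end{proof}

\end{document}
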